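\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{\bf Radial Instability of Compact Spherical Solutions in
Non-Linear $f(\mathcal{Q})$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the radial stability of static stars in
$f(\Q)$ theory by perturbing the metric and the affine connection
together. We allow every non-linear analytic model with $f(0)=0$ and
$f_{\Q}>0$, and every regular, asymptotically flat anisotropic star
with positive mass function and non-negative radial pressure.
Regularity at the center is shown to fix the exterior connection and
to exclude the Schwarzschild exterior. We reduce the exterior radial
perturbations exactly to two coupled equations and find their
characteristic speeds in closed form. Far from the star, the squared
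speeds tend to $(1\pm i\sqrt{8d-10})/(8d-9)$, where $\Q^{d}$ is the
first non-linear term of $f$. The linearized initial value problem is
therefore ill-posed, and none of these stars is stable, whatever the
equation of state and however weak the coupling. For
$f=\Q+\alpha\Q^{2}$ we give an explicit range of $\alpha$ and of the
compactness in which the instability fills the whole exterior.
\end{abstract}

\section{Introduction}

The discovery of cosmic acceleration \cite{1} has prompted many
extensions of general relativity (GR). One family starts from the
symmetric teleparallel form of GR \cite{2}, in which the connection
is flat and torsion-free and gravity is carried by non-metricity.
Replacing the non-metricity scalar $\Q$ in the action by a function
gives $f(\Q)$ theory \cite{3}. When $f$ is non-linear, the connection
becomes a dynamical field with its own equation.

Compact stars (CSs) test such a theory in strong fields. Rani et al
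\cite{4} modeled three observed CSs with the Tolman-Kuchowicz
potentials \cite{5} and a Schwarzschild exterior. They concluded from
the sound speeds, the cracking criterion and the adiabatic index that
these stars are stable. Their model $f=M_{1}\Q+M_{2}$ is equivalent
to GR with a cosmological constant, and their criteria involve only
the fluid. Stability in a theory that differs from GR requires a
study of the gravitational perturbations as well.

The equilibrium problem for non-linear $f$ has received much
attention. D'Ambrosio et al \cite{6} classified the stationary
spherical connections and found vacuum solutions beyond GR. Bahamonde
et al \cite{7} obtained black holes with a special connection that
solves the connection equation identically. Dimakis et al \cite{8}
used that connection for exact stellar interiors, which they joined
to Schwarzschild-de Sitter exteriors. Heisenberg and Pastor-Marcos
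\cite{9} formulated the neutron star problem with a dynamical
connection, and their analysis of two models suggested that series
solutions return to GR. De Araujo and Fortes \cite{10} computed
mass-radius curves in the quadratic model and left stability open.

Perturbations of the connection have mainly been studied in
cosmology. Gomes et al \cite{11} showed that spatially flat
cosmologies either are strongly coupled or contain a ghost. Beltr\'an
Jim\'enez et al \cite{12} confirmed this in the scalar-tensor
representation and argued that the ghost is intrinsic to the theory.
These works do not decide the classical stability of a star. A ghost
need not grow at linear order, and it may be absent from the linear
spectrum of a particular background. We know of no earlier treatment
of stellar radial perturbations that includes the connection.

Here we prove that \emph{no regular, static, asymptotically flat star
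is linearly stable in any non-linear analytic $f(\Q)$ theory}, under
the hypotheses stated in section \textbf{2}. The instability is of
Hadamard type: the characteristic speeds are complex, so the growth
rate is unbounded at short wavelengths. It arises in the vacuum
outside the star, and the proof needs no model for the perturbed
matter.

The paper is arranged as follows. Section \textbf{2} gives the field
equations and the matching conditions. Section \textbf{3} determines
the exterior of every such star and constructs Tolman-Kuchowicz
examples. Section \textbf{4} derives the perturbation equations and
proves the instability. Section \textbf{5} collects the results and
their limits.

\section{Non-Linear Symmetric Teleparallel Theory}

We use signature $(-,+,+,+)$ and $8\pi G=c=1$. The action is
\begin{equation}
\mathcal{S}=\int\Big(\frac12 f(\Q)+L_{m}\Big)\sqrt{-g}\,d^{4}x,\qquad
\Q=g^{\mu\nu}\big(L^{\alpha}{}_{\beta\mu}L^{\beta}{}_{\alpha\nu}
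-L^{\alpha}{}_{\mu\nu}L_{\alpha}\big).
\end{equation}
Here $L^{\alpha}{}_{\mu\nu}$ is the flat torsion-free connection
$\Gamma^{\alpha}_{\mu\nu}$ minus the Levi-Civita connection,
$L_{\alpha}=L^{\beta}{}_{\beta\alpha}$, and matter couples only to
the metric. The opposite sign convention for $\Q$ amounts to
$f(\Q)\to f(-\Q)$. With $F=f_{\Q}$ and $V=\Q F-f$, the metric field
equations \cite{3,9} can be written as
\begin{equation}\label{fe}
FG_{\mu\nu}+\frac{V}{2}g_{\mu\nu}+S_{\mu\nu}
-\frac12 S^{\alpha}{}_{\alpha}g_{\mu\nu}=T_{\mu\nu},\qquad
S_{\mu\nu}=L_{(\mu}\partial_{\nu)}F-L^{\alpha}{}_{\mu\nu}\partial_{\alpha}F .
\end{equation}
The connection equation holds if and only if the left side of the
first equation has zero Levi-Civita divergence \cite{9,13}. In vacuum
it therefore follows from Eq.(\ref{fe}).

We assume that $f$ is real analytic with $f_{\Q}>0$ on an open
interval containing $0$ and all values taken by $\Q$, and that
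\begin{equation}\label{f}
f(\Q)=f_{1}\Q+f_{d}\Q^{d}+O(\Q^{d+1}),\qquad f_{d}\neq0,\quad d\geq2 .
\end{equation}
Equation (\ref{f}) says only that $f(0)=0$ and that $f$ is not
linear.

In terms of the proper radial distance $s$, a static spherical metric
is
\begin{equation}
g=-N(s)^{2}dt^{2}+ds^{2}+r(s)^{2}(d\theta^{2}+\sin^{2}\theta\,d\phi^{2}).
\end{equation}
A prime denotes $d/ds$, and we set
\begin{equation}
b=r',\qquad n=\frac{N'}{N},\qquad u=\frac{1-b}{r},\qquad
m=\frac{r}{2}(1-b^{2}),
\end{equation}
so that $m$ is the Misner-Sharp mass as a length. The connection is
required to share the symmetries of the metric, namely $O(3)$, time
translation and time reversal. Besides the symbols of the unit
sphere, this leaves $\Gamma^{t}_{ts}$, $\Gamma^{s}_{tt}$,
$\Gamma^{s}_{ss}$, $\Gamma^{s}_{\theta\theta}$ and
$\Gamma^{\theta}_{s\theta}$. Flatness gives
$\Gamma^{s}_{\theta\theta}\Gamma^{\theta}_{s\theta}=-1$, then
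$\Gamma^{t}_{ts}=\Gamma^{s}_{tt}=0$, and finally (see also \cite{6})
\begin{equation}
\Gamma^{\theta}_{s\theta}=\frac{w}{r},\qquad
\Gamma^{s}_{\theta\theta}=-\frac{r}{w},\qquad
\Gamma^{s}_{ss}=\frac{w'}{w}+\frac{w-b}{r},
\end{equation}
with one nowhere vanishing function $w(s)$. The affine coordinates
are $t$ and $\xi(s)\hat{\mathbf{x}}$, where $\hat{\mathbf{x}}$ is the
unit radial vector and $r\xi'/\xi=w$.

In the orthonormal frame, let $p=L^{0}{}_{01}$, $q=L^{1}{}_{00}$,
$l=L^{1}{}_{11}$, $h=L^{2}{}_{21}$ and $k=L^{1}{}_{22}$. Then
$S_{00}=-qF'$, $S_{11}=(p+2h)F'$ and $S_{22}=-kF'$. For a fluid with
density $\rho$ and pressures $P_{r},P_{t}$, we obtain
\begin{align}
\Q&=(p-q)(p-l)+2h^{2}+2qh-2kp-2l(h+k),\label{Q}\\
\rho+P_{r}&=2Fu'+\frac{2Fb}{r}(u+n)+(p-q+2h)F',\label{e1}\\
P_{r}&=\frac{F}{r}\big[2nb-u(1+b)\big]+\frac V2
+\frac12(p-q+2h+2k)F',\label{e2}\\
\frac{\rho-P_{r}}{2}+P_{t}&=F\Big[n'+n^{2}+\frac{u(1+b)}{r}\Big]
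-\frac12(p+q+2h+2k)F'.\label{e3}
\end{align}
In equilibrium $p=q=-n$, $h=(w-b)/r$, $k=(b-1/w)/r$ and $l=h+w'/w$.
Equation (\ref{Q}) then becomes
\begin{equation}\label{Om}
\Q=\Q_{*}-\frac{2\Omega'}{Nr^{2}},\qquad \Q_{*}=2u(u-2n),\qquad
\Omega=\frac{Nr(w-1)^{2}}{w}.
\end{equation}
Using $V'=\Q F'$, Eqs.(\ref{e1})-(\ref{Om}) give
\begin{equation}\label{tov}
P_{r}'+n(\rho+P_{r})+\frac{2b}{r}(P_{r}-P_{t})=\frac{wJ'}{Nr^{3}},
\qquad J=Nr^{2}F'\Big(1-\frac{1}{w^{2}}\Big).
\end{equation}
The connection equation is thus $J'=0$, which is the radial equation
of \cite{8} written as a conservation law.

\subsection{Matching Conditions}

By a \emph{star} we mean a solution of the above form with the
following properties.
\begin{itemize}
\item The metric and connection are smooth at the center and
piecewise smooth in $s$. The functions $N,r,b,n,w,\Q$ and $P_{r}$ are
continuous, while the density may jump.
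\item $P_{r}\geq0$, and $0<2m<r$ for $r>0$. The region $r>R$ is a
smooth vacuum.
\item $N\to1$, $m\to M>0$ and $\Q\to0$ as $r\to\infty$.
\end{itemize}
In particular $0<b<1$ and $u>0$ for $r>0$. Since $h$ is bounded at
the center, $w(0)=1$, and hence $w>0$ everywhere. By Eq.(\ref{e2}),
$F'(w-1/w)$ is continuous, so $J$ is a single constant for the whole
solution. It vanishes at the center, and therefore
\begin{equation}\label{br}
F'\,(w-1)=0\quad\text{everywhere}.
\end{equation}
The choice $w=1$ is the special connection of \cite{6,7,8}, while
$F'=0$ gives Einstein's equations. The often used choice $w=b$,
adopted for example in \cite{10}, is incompatible with a varying $F$,
as was pointed out in \cite{8}.

\section{Physical Characteristics}

Equation (\ref{br}) appears to allow an Einsteinian exterior. We now
show that a regular center rules this out, and we obtain the exterior
quantities needed for the stability analysis.

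\subsection{Behavior of the Connection}

In vacuum, Eqs.(\ref{e1}), (\ref{e3}) and (\ref{br}) give, whatever
$w$ is,
\begin{equation}\label{vac}
(Fu)'=-\frac{Fb}{r}(u+n),\qquad (Fn)'=-Fn^{2}-\frac{Fu}{r}(1+b).
\end{equation}
Since $b+ru=1$, it follows that
\begin{equation}\label{mon}
(F^{2}\Q_{*})'=\frac{4F^{2}}{r}(u^{2}+n^{2})>0 .
\end{equation}
Let $\mathcal{O}$ be the open set of radii where $w\neq1$. On each of
its components, $F$ is constant by Eq.(\ref{br}). So is $\Q$, because
$f_{\Q}$ is analytic and not constant.

First, $\mathcal{O}$ has no unbounded component. On such a component
we would have $\Q=V=F'=0$. Equation (\ref{e2}) and $P_{r}\geq0$ then
give $2nb\geq u(1+b)$, so that $\Q_{*}<0$ and $\Omega'<0$. This is
impossible, since $\Omega$ is positive on the component and vanishes
at its inner end. The argument includes the case in which the inner
end is the center.

Next, suppose that a component meets the exterior. It must end at a
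finite exterior point $s_{2}$, where
$w-1=\Omega=\Omega'=\Q'=F'=0$. Equations (\ref{Om}) and (\ref{mon})
give $\Q_{*}=\Q$ and $2\Omega''=Nr^{2}\Q_{*}'>0$ at $s_{2}$. Hence a
new component begins at $s_{2}$. On it $\Q$ and $F$ are constant
while $\Q_{*}$ increases, so $\Omega'>0$ and the component never
ends. This contradicts the first step.

We conclude that \emph{$w=1$ throughout the exterior of every star}.
There $\Q=\Q_{*}$, and Eq.(\ref{mon}) shows that $\Q<0$ and
$(f_{\Q}+2\Q f_{\Q\Q})\Q'>0$. Both factors are positive, by
continuity from infinity. Equations (\ref{vac}) thus form a regular
analytic system, and the exterior is analytic in $s$. It is not the
Schwarzschild solution, because $[\ln(b/N)]'=ruF'/(bF)$ does not
vanish identically. The reduced equations of \cite{9} do not apply to
this branch, since they divide by a factor proportional to $1-w^{2}$.

\subsection{Exterior Profile}

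We introduce the dimensionless quantities
\begin{equation}
\D=r\frac{\partial}{\partial s},\qquad j=\frac nu,\qquad
\varepsilon=\frac{rF'}{bF},\qquad \Theta=\D\ln|Nr^{2}F'|,
\end{equation}
the last being defined where $f_{\Q\Q}\neq0$. The definitions and
Eqs.(\ref{vac}) give
\begin{equation}\label{bg}
\begin{aligned}
\D\ln r&=b, & \D\ln N&=j(1-b),\\
\D b&=b(1-b)(j+\varepsilon), & \D\ln u&=-b(1+j+\varepsilon),\\
\D j&=b(2j-1)(j+1)-1-j^{2},\quad &
\D\varepsilon&=\varepsilon\big[\Theta-2j(1-b)-b-\varepsilon\big].
\end{aligned}
\end{equation}
We have $\Q=-2u^{2}(2j-1)$, so Eqs.(\ref{e2}) and (\ref{mon}) become
\begin{equation}\label{j}
(2j-1)\Big[b-(1-b)\frac{V}{F\Q}\Big]=1,\qquad
\D\ln|\Q|=-\frac{2(1+j^{2})}{2j-1}\,\frac{f_{\Q}}{f_{\Q}+2\Q f_{\Q\Q}} .
\end{equation}
Moreover $Nr^{2}F'=4Nru^{2}(1+j^{2})\chi$, where
$\chi=f_{\Q}f_{\Q\Q}/(f_{\Q}+2\Q f_{\Q\Q})$. Taking the logarithmic
derivative, we find
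\begin{equation}\label{Th}
\Theta=-j-b\,G(j)-2b\varepsilon+\D\ln|\chi|,\qquad
G(j)=\frac{1+5j-j^{2}-j^{3}}{1+j^{2}} .
\end{equation}
As $r\to\infty$ we have $b\to1$ and $V/(F\Q)\to0$. Hence $j\to1$ and
$\D\ln|\Q|\to-4$. The function $\chi$ has a zero of order $d-2$ at
$\Q=0$. Consequently $\varepsilon\neq0$ at all large radii, and
\begin{equation}\label{lim}
b\to1,\qquad j\to1,\qquad\varepsilon\to0,\qquad\Theta\to5-4d .
\end{equation}

\subsection{Quadratic Model and Tolman-Kuchowicz Stars}

Let $f=\Q+\alpha\Q^{2}$ with $\alpha\neq0$, and put $x=\alpha\Q$.
Consider a point of a vacuum solution with $w=1$ at which
\begin{equation}\label{reg}
\tfrac12\leq b<1,\qquad |x|\leq\tfrac1{50}.
\end{equation}
Equations (\ref{j}) give
\begin{gather*}
\frac{1}{2j-1}=1-(1-b)\frac{1+3x}{1+2x},\\
b\varepsilon=-\frac{4x(1+j^{2})}{(2j-1)(1+6x)},\qquad
\D\ln|\chi|=-\frac{2b\varepsilon}{1+6x}.
\end{gather*}
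Thus $1<j<1.6$. In this range $1+j^{2}\leq2(2j-1)$, so
$|b\varepsilon|\leq2/11$. The last two terms of $\Theta$ in
Eq.(\ref{Th}) then total less than $0.8$ in modulus. In the same
range,
\[
G>0,\qquad j+G=\frac{6j+2}{1+j^{2}}-1\leq3,\qquad
j+\frac G2=2-\frac{(j-1)^{2}(3-j)}{2(1+j^{2})}>1.8 .
\]
We therefore have
\begin{equation}\label{bd}
1<j<1.6,\qquad |b\varepsilon|<0.2,\qquad -4<\Theta<-1 .
\end{equation}
By Eqs.(\ref{bg}) and (\ref{j}), $b$ increases and $|x|$ decreases
outwards. If conditions (\ref{reg}) hold at the surface, they and the
bounds (\ref{bd}) hold in the whole exterior.

These conditions can be expressed through the mass and radius. The
first of Eqs.(\ref{j}) reads
\[
x\Big[b-\frac{(1-b)x}{1+2x}\Big]=-2\alpha u^{2}.
\]
For $b\geq1/2$, the left side increases with $x$ on the range
$F=1+2x>0$, and its modulus is at least $b/51$ at $x=\pm1/50$. Hence
conditions (\ref{reg}) hold whenever
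\begin{equation}\label{al}
\frac{2m(R)}{R}\leq\frac34,\qquad
|\alpha|\leq\alpha_{*}=\frac{b_{R}R^{2}}{102\,(1-b_{R})^{2}},\qquad
b_{R}=\sqrt{1-\frac{2m(R)}{R}} .
\end{equation}
Table \textbf{1} gives $\alpha_{*}$ for the three CSs of \cite{4}.
\begin{table}[ht]
\caption{Values of $\alpha_{*}$, rounded down, with $m(R)$ equal to
the central mass value quoted in \cite{4} and $M_{\odot}=1.477$ km.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline Star & Mass $(M_{\odot})$ & $R$ (km) & $b_{R}$ & $\alpha_{*}$ (km$^{2}$)\\
\hline Cen X-3 & 1.49 & 9.178 & 0.72 & 7.6\\
\hline EXO 1785-248 & 1.30 & 10.10 & 0.79 & 17\\
\hline LMC X-4 & 1.04 & 8.301 & 0.79 & 12\\
\hline
\end{tabular}
\end{center}
\end{table}

Stars in our sense do exist. Take $w=1$ and the Tolman-Kuchowicz
potentials
\[
N^{2}=N_{0}^{2}e^{\beta_{0}r^{2}},\qquad
b^{-2}=1+\beta_{1}r^{2}+\beta_{2}r^{4}.
\]
Choose $\beta_{1},\beta_{2}>0$ and
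$R_{0}^{2}=(2\beta_{0}-\beta_{1})/\beta_{2}>0$ with
$\beta_{0}R_{0}^{2}<3/2$. Equations (\ref{e1})-(\ref{e3}) define a
conserved fluid with
\[
P_{r}=Fb^{2}(2\beta_{0}-\beta_{1}-\beta_{2}r^{2})+\tfrac12\alpha\Q^{2}.
\]
For $\alpha=0$ the density is positive, and $P_{r}$ has a simple
first zero at $R_{0}$, where $b>1/2$. For small $\alpha$ these
properties persist, with a zero $R$ near $R_{0}$ at which conditions
(\ref{reg}) hold.

We continue the solution beyond $R$ with Eqs.(\ref{vac}). These state
that $\rho+P_{r}=0$ and $P_{t}=P_{r}$, so Eq.(\ref{tov}) keeps
$P_{r}=0$ and the continuation is a vacuum. By the bounds (\ref{bd}),
it exists for all $r>R$, and $\Q$ and $1-b$ decay at least as
negative powers of $r$. So do $j-1$ and $\varepsilon$. Therefore
\[
\frac{d\ln[r(1-b)]}{d\ln r}=1-j-\varepsilon,\qquad
\frac{d\ln N}{d\ln r}=\frac{j(1-b)}{b}
\]
are integrable in $\ln r$. Thus $m\to M>0$, and $N_{0}$ can be chosen
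so that $N\to1$.

\section{Stability Analysis}

In GR, a radial pulsation leaves the exterior unchanged, and
stability is decided by the fluid \cite{14}. In the present theory
the exterior has radial modes of its own. We study them in a vacuum
shell where $w=1$ and $\varepsilon\neq0$.

\subsection{Radial Perturbations}

We keep the areal radius fixed and the metric diagonal,
\begin{equation}
g=-N^{2}e^{2\nu}dt^{2}+e^{2a}ds^{2}+r^{2}(d\theta^{2}+\sin^{2}\theta\,d\phi^{2}).
\end{equation}
The mass perturbation at fixed areal radius, $\delta m=rb^{2}a$, is
gauge invariant. A flat torsion-free perturbation of the connection
is a displacement of the affine coordinates. If the perturbation is
spherical, averaging over rotations makes the displacement spherical
as well. We may thus take $t\to t+\psi$ and $\xi\to\xi(1+\eta)$. With
a dot for $\partial_{t}$, the components we need are
\begin{gather*}
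\delta\Gamma^{t}_{tt}=\ddot\psi,\qquad
\delta\Gamma^{t}_{ts}=\dot\psi',\qquad
\delta\Gamma^{s}_{tt}=r\ddot\eta,\qquad
\delta\Gamma^{s}_{ts}=\dot\eta+r\dot\eta',\\
\delta\Gamma^{\theta}_{t\theta}=\dot\eta,\qquad
\delta\Gamma^{\theta}_{s\theta}=\eta',\qquad
\delta\Gamma^{s}_{\theta\theta}=r^{2}\eta'.
\end{gather*}
We define
\begin{equation}\label{def}
\T=\frac{r^{2}}{N^{2}}\partial_{t}^{2},\quad X=\T\eta,\quad
Z=\D\dot\psi,\quad y=\D\eta-a,\quad H=\dot\psi-\nu+\eta .
\end{equation}

The components of $L^{\alpha}{}_{\mu\nu}$ that are odd under time
reversal enter $\Q$ and the diagonal of $S_{\mu\nu}$ only at second
order. Hence Eqs.(\ref{Q})-(\ref{e3}) remain valid to first order
after two changes. The prime is replaced by $e^{-a}\partial_{s}$,
also in the definitions of $b$, $n$ and $u$. The term
$-F\ddot a/N^{2}$ is added to the right side of Eq.(\ref{e3}). With
the perturbed $n$ and $u$, we have
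\[
p=-n+\frac Zr,\qquad q=-n+\frac Xr,\qquad h=u+\frac yr,\qquad
k=-u+\frac yr,
\]
and only the background value $l=u$ is needed. The four equations
become
\begin{align}
&\Q=2u(u-2n)+\frac{(3u+n)X+(u-n)Z}{r},\label{p0}\\
&(Fu)'+\frac{Fb}{r}(u+n)=\frac{F'}{2r}(X-Z-2y),\label{p1}\\
&\frac Fr\big[2nb-u(1+b)\big]+\frac V2=\frac{F'}{2r}(X-Z-4y),\label{p2}\\
&(Fn)'+Fn^{2}+\frac{Fu}{r}(1+b)=\frac{F\ddot a}{N^{2}}
+\frac{F'}{2r}(X+Z+4y).\label{p3}
\end{align}
From here on, $b,n,u,F$ and the prime have their background meaning.
The only other component of Eq.(\ref{fe}) is the $ts$ one. Here
$G_{ts}=2b\dot a/r$ and
$2S_{ts}=\partial_{t}[(3u+n)\delta F+F'(H-y)]$, so
\begin{equation}\label{p4}
\partial_{t}\Big[\frac{4Fb}{r}a+(3u+n)\delta F+F'(H-y)\Big]=0 .
\end{equation}
We consider perturbations for which the bracket vanishes initially,
and hence at all times.

Define $A$, $W$ and $\Pi_{0}$ by
\[
a=\varepsilon A,\qquad \delta(Fu)=F'W,\qquad \delta(Fn)=\frac{F'}{b}\Pi_{0}.
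\]
Since $\delta u=ba/r$, we have $\delta F=F'(W-A)/u$ and
$\delta\Q=\Q'(W-A)/u$. We also set
\begin{gather*}
\Pi=\tfrac14(X-Z)-y,\qquad z=y-(1-j)A,\\
\gamma=b+j(1-b),\qquad \mu=1-j+\varepsilon .
\end{gather*}
Equation (\ref{p4}) and the first-order parts of Eqs.(\ref{p2}) and
(\ref{p1}) give, in this order,
\begin{equation}\label{l1}
H=z-(3+j)W,\qquad \Pi_{0}=\Pi+\gamma W,\qquad \D W+\Theta W=\Pi+y .
\end{equation}
Multiplying Eq.(\ref{p0}) by $F^{2}$, linearizing and using
Eq.(\ref{mon}), we obtain
\[
(1+j^{2})(W-A)=\varepsilon\big[b(1-j)W-\Pi_{0}\big]+X-(1-j)(\Pi+y).
\]
Equivalently, with $c_{3}=1+j^{2}+\varepsilon j$,
\begin{equation}\label{l2}
X-\mu\Pi=\Xi,\qquad\text{where}\quad \Xi\equiv c_{3}W-2jA+(1-j)z .
\end{equation}
The first-order part of Eq.(\ref{p3}), multiplied by $rb/F'$, is
\begin{multline*}
\D\Pi_{0}+\big[\Theta-(1-b)\varepsilon\big]\Pi_{0}=\T A+bX\\
+(1-b)\big[b(j^{2}+2j-1)W-(1+j^{2})A\big].
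\end{multline*}
We insert Eqs.(\ref{l1}) and
$\D\gamma=(1-b)[\D j+b(1-j)(j+\varepsilon)]$, which gives
\[
\D\Pi+(\Theta+1)\Pi-X+y-\T A=(1-b)(\Xi+\mu\Pi-X).
\]
The right side vanishes by Eq.(\ref{l2}). Finally, the definitions
(\ref{def}) and $\nu'=\delta n+na$ imply the two identities
\begin{align}
\D X&=2\big[b-j(1-b)\big]X+\T(z+\mu A),\label{i1}\\
\D H&=Z+y+\varepsilon\big[(1-j)A-\Pi-(b+j-2bj)W\big].\label{i2}
\end{align}

We now eliminate $H$, $X$ and $Z$ and use Eqs.(\ref{bg}). The result
is the closed system
\begin{align}
\D z&=z-c_{2}A+CW,\label{s1}\\
\D W&=\Pi+y-\Theta W,\label{s2}\\
\D\Xi&=\T z+c_{1}\Pi+\big[2b-2j(1-b)-\mu\big]\Xi+\mu y,\label{s3}\\
\D\Pi&=\T A+(\mu-\Theta-1)\Pi+\Xi-y.\label{s4}
\end{align}
Here Eqs.(\ref{s1}) and (\ref{s3}) come from Eqs.(\ref{i2}) and
(\ref{i1}), respectively, $y=z+(1-j)A$, and
\begin{align*}
c_{1}&=(1-j)\Theta-(1-b)(1+j)+\varepsilon(3b+2j-1),\\
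c_{2}&=j(1+j)-(1-j)\varepsilon,\\
C&=b(2j-1)(1+j+\varepsilon)-(3+j)\Theta .
\end{align*}
No weak-field, weak-coupling or short-wavelength approximation has
been made.

The reduction can be reversed. Given a solution of
Eqs.(\ref{s1})-(\ref{s4}), identity (\ref{i1}) lets us find $\eta$
with $\D\eta=y+a$ and $\T\eta=X$. We then obtain $\nu$ from
$\nu'=\delta n+na$ and $\psi$ from $\dot\psi=H+\nu-\eta$. Identity
(\ref{i2}) ensures that $\D\dot\psi=Z$. All the linearized field
equations then hold, including the connection equation.

\subsection{Characteristic Speeds}

Where $C\neq0$, Eqs.(\ref{s1}) and (\ref{s2}) express $W$ and $\Pi$
through $U=(z,A)$ and its radial derivatives. The other two equations
then form an unconstrained evolution system,
\begin{equation}\label{ev}
\T U=\mathcal{L}U,
\end{equation}
where $\mathcal{L}$ is a radial differential operator with analytic
coefficients. At highest order,
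\[
W\simeq\frac{\D z+c_{2}A}{C},\qquad
\T z\simeq(c_{3}-c_{1})\D W-2j\D A,\qquad \T A\simeq\D^{2}W .
\]
The principal part of $\mathcal{L}$ is therefore
\[
\frac1C\begin{pmatrix}(c_{3}-c_{1})\D^{2}&
\big[(c_{3}-c_{1})c_{2}-2jC\big]\D\\ \D^{3}&c_{2}\D^{2}\end{pmatrix}.
\]
Its orders correspond to Douglis-Nirenberg weights $(-1,0)$ for the
equations and $(3,2)$ for the unknowns \cite{15}. Replace $\T$ by
$\omega^{2}$ and $\D$ by $\kappa$. The principal determinant of
$\T-\mathcal{L}$ is $(C\omega^{4}-B\omega^{2}\kappa^{2}+2j\kappa^{4})/C$,
where
\[
B=c_{3}+c_{2}-c_{1}=2(1+j+j^{2})-b(1+j+3\varepsilon)+(j-1)\Theta .
\]
The characteristic speeds $v=\omega/\kappa$, as measured by a static
observer, thus satisfy
\begin{equation}\label{ch}
Cv^{4}-Bv^{2}+2j=0 .
\end{equation}
If $B^{2}<8jC$, then $C\neq0$ and the four roots are distinct and
non-real. In that case the system (\ref{ev}) is \emph{elliptic} in
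$(t,s)$, and no change of time coordinate can make it hyperbolic.

For an arbitrary star, the limits (\ref{lim}) give $B\to4$ and
$C\to16d-18$. Hence $B^{2}-8jC\to160-128d$, which is negative for all
$d\geq2$. The system is elliptic beyond some radius $R_{1}$, and
\begin{equation}\label{v}
v^{2}\longrightarrow\frac{1\pm i\sqrt{8d-10}}{8d-9}\qquad(r\to\infty).
\end{equation}
This limit is independent of the star and of the size and sign of
$f_{d}$. For $d=2$ it gives $|\mathrm{Im}\,v|\approx0.34$. With the
coefficients frozen, a ripple then grows by a factor of more than
eight in the time that light takes to cross one wavelength.

For the quadratic model under conditions (\ref{al}), the bounds
(\ref{bd}) and $1/2\leq b<1$ give
\[
0<2j^{2}-3j+4.4<B<2j^{2}+0.5j+3.1,\qquad C>j^{2}+1.1j+2.7 .
\]
It follows that
\[
8jC-B^{2}>-4j^{4}+6j^{3}-3.85j^{2}+18.5j-9.61 .
\]
This polynomial is concave for $j\geq1$ and exceeds $7$ at both $j=1$
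and $j=1.6$. The system is therefore elliptic in the whole exterior,
and we may take $R_{1}=R$.

\subsection{Failure of the Initial Value Problem}

We now show, without freezing the coefficients, that both existence
and continuous dependence fail in every shell with $r>R_{1}$.

For existence we use the theorem of Morrey and Nirenberg \cite{16}.
It states that a smooth solution of a homogeneous linear system,
elliptic in the Douglis-Nirenberg sense and with analytic
coefficients, is analytic in the interior of its domain. Suppose that
$U$ is a smooth solution of Eq.(\ref{ev}) in the shell for
$0\leq t<t_{0}$, with $\dot U=0$ at $t=0$. The equation makes all odd
time derivatives vanish at $t=0$. The even extension of $U$ is then a
smooth solution for $|t|<t_{0}$, so $U(0,s)$ is analytic. A non-zero
initial profile of compact support in the shell therefore admits no
smooth evolution from rest.

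For continuous dependence we use the progressing wave method of Lax
and Ludwig \cite{17}. Fix a point $s_{0}$ in the shell, a time
$t_{0}>0$, an integer $K\geq0$ and a root $v(s)$ of Eq.(\ref{ch}).
Put
\[
\tau=t-t_{0}+\int_{s_{0}}^{s}\frac{ds}{Nv}.
\]
Since $\mathrm{Im}(1/v)\neq0$, $\tau$ is real only at $s=s_{0}$. For
$t\leq t_{0}$ it thus avoids $[0,\infty)$, except at the single point
$(t_{0},s_{0})$. Using the principal logarithm, define
\[
\Phi_{i}(\tau)=\frac{\tau^{i}}{i!}\Big[\ln(-\tau)-\sum_{e=1}^{i}\frac1e\Big]
\quad(i\geq0),\qquad \frac{d\Phi_{i}}{d\tau}=\Phi_{i-1}\quad(\text{all }i).
\]
These functions are smooth on $t\leq t_{0}$ away from that point. For
$i\geq1$, $\Phi_{i}$ is of class $C^{i-1}$ up to and including it.

We regard $(z,W,\Xi,\Pi)$ as the unknowns in
Eqs.(\ref{s1})-(\ref{s4}), with $A$ given by the definition of $\Xi$,
and take
\[
(z,W,\Xi,\Pi)=\sum_{i=0}^{K+4}\big(z_{i}\Phi_{i+1},\,W_{i}\Phi_{i},\,
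\Xi_{i}\Phi_{i},\,\Pi_{i}\Phi_{i-1}\big).
\]
The amplitudes $Y_{i}=(z_{i},W_{i},\Xi_{i},\Pi_{i})$ depend only on
$s$. Matching the coefficients of the $\Phi_{i}$ gives
\begin{equation}\label{rec}
\Big(\mathcal{M}-\frac{r}{Nv}\Big)Y_{i}=\D Y_{i-1}
+\sum_{e=1}^{3}\mathcal{M}_{e}Y_{i-e},\qquad Y_{i}=0\ \ (i<0).
\end{equation}
Here the $\mathcal{M}_{e}(s)$ are smooth matrices. With
$A_{i}=(c_{3}W_{i}-\Xi_{i})/(2j)$, the leading matrix acts as
\[
\mathcal{M}Y_{i}=\Big(CW_{i}-c_{2}A_{i},\ \ \Pi_{i},\ \
\frac{r^{2}}{N^{2}}z_{i}+c_{1}\Pi_{i},\ \ \frac{r^{2}}{N^{2}}A_{i}\Big).
\]

The eigenvalues of $\mathcal{M}$ are the four distinct numbers
$r/(Nv)$ obtained from Eq.(\ref{ch}). Step $i$ of Eq.(\ref{rec}) thus
fixes $Y_{i}$ up to a multiple of the eigenvector. The solvability
condition at step $i+1$ is a linear first-order ordinary differential
equation for that multiple. Its leading coefficient is non-zero
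because the eigenvalue is simple. The recursion can therefore be
solved to any order. An eigenvector has $A_{0}=W_{0}/v^{2}$, and it
vanishes entirely if $W_{0}=0$. Hence we may normalize
$A_{0}(s_{0})=1$.

The residuals of the truncated sums contain only $\Phi_{i}$ with
$i\geq K+3$. Eliminating $W$ and $\Pi$ differentiates them at most
twice, so $(\T-\mathcal{L})U$ is of class $C^{K}$ on
$0\leq t\leq t_{0}$. On the other hand,
\[
A(t,s_{0})=\ln(t_{0}-t)+O(1)\qquad(t\to t_{0}).
\]
We take the real part of $U$ and multiply it by a smooth radial
cutoff equal to one near $s_{0}$. This adds only smooth terms to the
residual. Multiplying by a small constant then makes the initial data
and the residual as small as we wish, while
$\delta m=rb^{2}\varepsilon A$ still diverges.

We have proved the following.

\medskip\noindent\textbf{Main result.} \emph{Let $f$ be analytic and
non-linear, with $f(0)=0$ and $f_{\Q}>0$, and consider any star in
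the sense of section} \textbf{2.1}\emph{. There is a radius $R_{1}$
beyond which the radial perturbation equations {\rm(\ref{ev})} are
elliptic, with limiting speeds {\rm(\ref{v})}. In every shell with
$r>R_{1}$:}
\begin{enumerate}
\item[(i)] \emph{No non-zero perturbation $U$ of compact support,
released from rest, has a smooth evolution for any positive time.}
\item[(ii)] \emph{For every $t_{0}>0$ and every $K$, there is a
perturbation supported in the shell whose initial data and forcing
$(\T-\mathcal{L})U$ are arbitrarily small in $C^{K}$, and for which
$\delta m$ becomes unbounded as $t\to t_{0}$.}
\end{enumerate}
\emph{For $f=\Q+\alpha\Q^{2}$ with $\alpha\neq0$ and conditions
{\rm(\ref{al})}, one may take $R_{1}=R$.}
\medskip

Statement (ii) excludes every stability estimate for Eq.(\ref{ev}),
even one that allows exponential growth and a finite loss of
derivatives. The perturbations are supported away from the matter, so
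no choice of sound speed, adiabatic index or surface condition can
remove them.

\section{Conclusions}

We have examined static anisotropic stars in non-linear $f(\Q)$
theory, treating the connection as a dynamical field both in
equilibrium and in the perturbations. Our findings are as follows.
\begin{itemize}
\item A regular center forces $w=1$ in the whole exterior. The
Schwarzschild matching used for the linear model in \cite{4} is not
available for a non-linear one.
\item Regular asymptotically flat stars exist. Tolman-Kuchowicz
interiors provide examples in the quadratic model at small coupling.
\item The exterior radial perturbations reduce exactly to
Eq.(\ref{ev}), and their characteristic speeds are the roots of
Eq.(\ref{ch}).
\item These speeds are complex at large radius for every such star.
The linearized initial value problem fails in both existence and
continuous dependence.
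\item In the quadratic model, for the masses and radii of Cen X-3,
EXO 1785-248 and LMC X-4, the instability extends from the surface to
infinity whenever $0<|\alpha|\leq7.6$ km$^{2}$ (Table \textbf{1}).
For larger couplings, any such star is still unstable at large
radius.
\item Weakening the coupling does not help, since the limit (\ref{v})
does not depend on it. The unstable modes disappear only when $f$ is
exactly linear and the connection drops out of the field equations.
\end{itemize}

The result concerns the linearized classical equations with minimally
coupled matter. It does not cover stationary connections that break
time reversal, functions $f$ that are not analytic at $\Q=0$, or
exteriors that are not asymptotically flat, such as those of
\cite{8}. Within the class considered, a stable static star can exist
only if $f$ is linear, that is, only if the theory is GR.

\end{document}
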